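\documentclass[11pt,reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb{R}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Ep}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of the high-dimensional CLT]{A short proof of the nearly optimal central limit theorem in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Chernozhukov, Chetverikov and Koike on the Gaussian approximation, over rectangles, of sums of bounded independent random vectors. The theorem is obtained in full, including its dependence on fourth moments, on the smallest eigenvalue, and on a mismatch between covariance matrices. The proof uses a derivative bound obtained by expanding one product, a random enlargement of the rectangle, and a third-order Taylor expansion along the Slepian interpolation. With a different interpolation, due to Aronow and Lopatto, the same argument covers unbounded summands and removes the extra logarithmic factors from both the bounded and the unbounded theorems.
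\end{abstract}

\maketitle

\section{Introduction}
Consider independent mean-zero random vectors $X_1,\dots,X_n$ in $\R^d$, their scaled sum
$$
W:=\frac{1}{\sqrt n}\sum_{i=1}^nX_i,
$$
and its covariance matrix $\Sigma_W$. With $\mathcal R$ standing for the family of rectangles $\prod_{j=1}^d(a_j,b_j]$, the high-dimensional central limit theorem concerns the quantity
\begin{equation}\label{eq: varrho}
\varrho:=\sup_{A\in\mathcal R}|\Pr(W\in A)-\Pr(Z\in A)|,\qquad Z\sim N(0,\Sigma_W).
\end{equation}
It has been known since \cite{CCK13,CCK17} that $\varrho$ can be small when $d$ is far larger than $n$, a fact on which much of simultaneous inference in high dimensions rests.

To describe the known rates, suppose for the moment that $\|X_i\|_\infty\leq B_n$ for all $i$ and that the coordinates of $W$ have variance one. The rate $(B_n^2\log^5(dn)/n)^{1/4}$ was obtained in \cite{CCKK22}. When the smallest eigenvalue $\sigma_*^2$ of $\Sigma_W$ stays away from zero, the power of $n$ was improved to $n^{-1/3}$ in \cite{FK21} and to $n^{-1/2}$ in \cite{L22,KR20}, up to logarithms. Chernozhukov, Chetverikov and Koike \cite{CCK23} then proved that
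\begin{equation}\label{eq: headline}
\varrho\leq C\,\frac{B_n(\log d)^{3/2}}{\sigma_*^2\sqrt n}\,\log n
\end{equation}
and showed that, for fixed $\sigma_*$, at most the factor $\log n$ can be saved. That factor was recently removed by Aronow and Lopatto \cite{AL26}. The eigenvalue condition was removed, at some cost in logarithms, in \cite{LM26,CCKK26}, and He and Cheng \cite{HC26} removed both.

Our subject is the proof of \eqref{eq: headline} and of the more precise theorem behind it, \cite[Theorem 2.1]{CCK23}. The original argument rests on three smoothing lemmas, whose proofs fill many pages and call on a further derivative estimate from \cite{FK21}. It also uses an exchangeable pair, a symmetrization that leads to fourth derivatives, and a maximal inequality for empirical covariances. The simplest earlier proof of \eqref{eq: headline} known to us is the one in \cite{AL26}, which has three parts. The first is an anti-concentration inequality for $W$, derived from Kane's theorem on noise sensitivity \cite{K14}, the Berry--Esseen theorem and Bernstein's inequality. The second is a derivative bound, proved by treating two classes of coordinates separately. The third is a fourth-order expansion along a specially calibrated path. The proofs in \cite{CCKK26,HC26} need additional tools because they allow singular covariance matrices.

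We prove \cite[Theorem 2.1]{CCK23} from two observations. First, the derivatives of a Gaussian-smoothed rectangle are bounded by the probability of a thin layer around the rectangle. A bound of this kind is in \cite{AL26}. We show that it takes only a few lines if one allows an additional independent noise in that probability, and the noise does no harm because $\mathcal R$ is invariant under translations. Second, once the rectangle is enlarged by an amount uniformly distributed on $[0,\tau]$, a layer of \emph{any} width $r$ has probability at most
$$
r\,\big(2\sqrt{\log d}+2\varrho/\tau\big)
$$
under the law of $W$. The enlargement is the Lipschitz smoothing of \cite{CCK23}. We apply it to the layer rather than to the derivatives, and it then replaces a separate anti-concentration theorem for $W$. After these two steps, a third-order expansion along the ordinary Slepian path gives $\varrho\leq\text{(desired bound)}+\varrho/2$. The only other ingredient is Nazarov's Gaussian anti-concentration inequality, for which we include a short proof.

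Section \ref{sec: main results} states the theorem, together with an extension to unbounded summands that has no extra logarithms. Section \ref{sec: smoothing} states the two smoothing lemmas. The proofs occupy Sections \ref{sec: main proofs} and \ref{sec: smoothing proofs}, and Nazarov's inequality is in Section \ref{sec: auxiliary}. Results of \cite{CCK23} are cited by their numbers in the arXiv version.

\subsection{Notation}
As in \cite{CCK23}, $n,d\geq3$. We put $L:=\log d>1$. The largest absolute entry of a vector or matrix is $\|\cdot\|_\infty$, and $\langle\cdot,\cdot\rangle$ is the entrywise inner product. For $J=(j_1,\dots,j_k)\in[d]^k$, where $[d]:=\{1,\dots,d\}$, we put $\partial_J:=\partial_{j_1}\cdots\partial_{j_k}$. The letter $C$ and the symbols $\lesssim$ and $O(\cdot)$ involve universal constants only. For random vectors $S$ and $S'$, let
$$
\dist(S,S'):=\sup_{A\in\mathcal R}|\Pr(S\in A)-\Pr(S'\in A)|.
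$$
By monotone convergence, it is enough to use rectangles with finite endpoints, and we do so. A rectangle $A$ is always given by its endpoints, and it is empty if $a_j\geq b_j$ for some $j$. For $r\in\R$, let $A^r:=\prod_{j=1}^d(a_j-r,b_j+r]$, so that $(A^r)^{r'}=A^{r+r'}$. Throughout, $G\sim N(0,I_d)$. Auxiliary random variables are independent of each other and of the $X_i$ unless they are defined in terms of one another.

\section{Gaussian Approximations}\label{sec: main results}
Fix a positive definite $d\times d$ matrix $\Sigma$ with ones on the diagonal and smallest eigenvalue $\sigma_*^2$, where $0<\sigma_*\leq1$. It need not equal $\Sigma_W$. From now on, $Z\sim N(0,\Sigma)$ and $\varrho_\Sigma:=\dist(W,Z)$. The bounds are expressed through
$$
\Delta_0:=\frac{\log d}{\sigma_*^2}\|\Sigma-\Sigma_W\|_\infty,\qquad
\Delta_1:=\frac{(\log d)^2}{n^2\sigma_*^4}\max_{1\leq j\leq d}\sum_{i=1}^n\Ep X_{ij}^4 .
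$$

\begin{theorem}[Bounded Summands; Theorem 2.1 of \cite{CCK23}]\label{thm: bounded}
Let $\delta>0$ satisfy $\max_i\|X_i\|_\infty\leq\delta\sqrt n$ with probability one, and put $t:=\Delta_1/\log d+\delta^2(\log d)/\sigma_*^2$. Then
$$
\varrho_\Sigma\leq C\left\{(1\vee|\log t|)\left(\Delta_0+\sqrt{\Delta_1\log d}+\frac{(\delta\log d)^2}{\sigma_*^2}\right)+\frac{\delta(\log d)^{3/2}}{\sigma_*}\right\}.
$$
\end{theorem}

\begin{remark}[The Nearly Optimal Rate]
To recover \eqref{eq: headline}, take $\Sigma=\Sigma_W$ and $\delta=B_n/\sqrt n$, and note that $B_n\geq1$. We may assume that $\kappa:=\delta L^{3/2}/\sigma_*^2\leq1$. Then $\Delta_0=0$, $\sqrt{\Delta_1L}\leq\kappa$, $(\delta L/\sigma_*)^2\leq\kappa$ and $1/n\leq t\leq2$, so $\varrho\lesssim\kappa\log n$.
\end{remark}

Theorem \ref{thm: bounded} is our main target, and its proof does not use the next result. We add that result to show that the same two lemmas also handle unbounded summands. For $\psi>0$, let
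$$
M(\psi):=\max_{1\leq i\leq n}\Ep\big[\|X_i\|_\infty^4\,1\{\|X_i\|_\infty>\psi\}\big].
$$

\begin{theorem}[Unbounded Summands, No Extra Logarithms]\label{thm: unbounded}
Whatever the value of $\psi>0$,
$$
\varrho_\Sigma\leq C\left\{\sigma_*\Delta_0+\sqrt{\Delta_1\log d}+\sqrt{\frac{(\log d)^3M(\psi)}{n\sigma_*^4}}+\frac{\psi(\log d)^{3/2}}{\sqrt n}\right\}.
$$
\end{theorem}

\begin{remark}[Relation to Previous Work]
Theorem \ref{thm: unbounded} implies \cite[Theorem 2.2]{CCK23} term by term. There, $\Delta_0$ and $\sqrt{\Delta_1\log d}$ are multiplied by $\log n$, the factor $(\log d)^3$ is replaced by $(\log d)^2(\log n)\log(dn)$, the last term is divided by $\sigma_*$, and a further term involves $\Ep\max_i\|X_i\|_\infty^4$. For bounded summands, the choice $\Sigma=\Sigma_W$ and $\psi=B_n$ gives \eqref{eq: headline} without $\log n$, which is the bound of \cite{AL26}. Our method uses $\sigma_*>0$ and does not recover the results of \cite{LM26,CCKK26,HC26} for singular covariance matrices. In particular, when $\Sigma=\Sigma_W$, the main theorem of \cite{HC26} is stronger than Theorem \ref{thm: bounded}.
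\end{remark}

\section{Smoothing Inequalities}\label{sec: smoothing}
The first lemma bounds derivatives by the probability of a boundary layer.

\begin{lemma}\label{lem: layer}
Let $\eta>0$, and let $N$ be a centered Gaussian vector in $\R^d$ whose covariance matrix has no eigenvalue below $\eta^2L$. There is a random vector $Y$, independent of $N$, such that for every $A\in\mathcal R$ the function $h(x):=\Pr(x+N\in A)$ satisfies
$$
\sum_{J\in[d]^k}\sup_{\|y\|_\infty\leq\eta}|\partial_Jh(x+y)|\leq C\eta^{-k}\,\Pr\big(x+N+Y\in A^{2\eta}\setminus A^{\eta}\big),\qquad x\in\R^d,\quad 1\leq k\leq4.
$$
\end{lemma}

The second lemma brings in the random enlargement. Given $\epsilon,\tau>0$, let $U$ be uniform on $[0,\tau]$. For $A\in\mathcal R$ and $s\in[0,1]$, define
\begin{equation}\label{eq: h}
h_s(x)=h_s^A(x):=\Pr\big(x+\sqrt sZ+\epsilon G\in A^U\big),\qquad \eta_s:=\sqrt{\frac{\epsilon^2+\sigma_*^2s}{L}}.
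\end{equation}
Because $\epsilon>0$, each derivative of $h_s$ in $x$ is bounded uniformly in $x$ and $s$. This justifies the differentiations under expectations below. Gaussian integration by parts gives the heat equation
\begin{equation}\label{eq: heat}
\frac{\partial h_s}{\partial s}=\frac12\langle\Sigma,\nabla^2h_s\rangle .
\end{equation}

\begin{lemma}\label{lem: average}
Let $s\in[0,1]$, and let $V$ be a random vector independent of $(Z,G,U)$ with $\dist(V+\sqrt sZ,Z)\leq\rho$. Put
$$
K:=2\sqrt L+2\rho/\tau.
$$
Then, for all $A\in\mathcal R$, $z\in\R^d$ and $1\leq k\leq4$,
\begin{equation}\label{eq: averaged derivatives}
\sum_{J\in[d]^k}\omega_J(z)\leq CK\eta_s^{1-k},\qquad\text{where}\quad\omega_J(z):=\Ep\sup_{\|y\|_\infty\leq\eta_s}|\partial_Jh_s^A(V+z+y)|.
\end{equation}
Moreover,
\begin{equation}\label{eq: unsmoothing}
\dist(V+\sqrt sZ,Z)\leq2\tau\sqrt L+8K\epsilon\sqrt L+\sup_{A\in\mathcal R}\big|\Ep h_s^A(V)-h_1^A(0)\big|.
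\end{equation}
\end{lemma}

\begin{remark}[Relation to Previous Work]
Bounds on sums of derivatives of smoothed rectangles go back to \cite{B90,AHT98}, and versions with local suprema appear in \cite{FK21,CCK23}. Bounding such a sum by a layer probability, through the expansion of a product over coordinates, is due to \cite[Lemma 3.1]{AL26}, where there is no noise $Y$. What we add is $Y$, which makes the longest step of that proof unnecessary. The function $h_s$ is the mixed smoothing of \cite[Section 6 and Lemma 10.1]{CCK23}, itself inspired by \cite{B03}; averaging over the position of the faces is also used in \cite{HC26}. Bounding a layer probability by the unknown approximation error and then solving for that error is a classical device \cite{Bo84,G91}, used for rectangles in \cite{L22,KR20,CCK23} among others.
\end{remark}

\section{Proofs for Section \ref{sec: main results}}\label{sec: main proofs}
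In both proofs we write
$$
\xi_i:=X_i/\sqrt n,\qquad D:=\|\Sigma-\Sigma_W\|_\infty,\qquad m_k:=\max_{1\leq j\leq d}\sum_{i=1}^n\Ep|\xi_{ij}|^k,
$$
and $\xi_i'$ is an independent copy of $\xi_i$. Thus $\sigma_*\Delta_0=DL/\sigma_*$ and $\sqrt{\Delta_1L}=\sqrt{m_4}\,L^{3/2}/\sigma_*^2$. Since $\varrho_\Sigma\leq1$, we may assume that $D\leq1/2$ and $m_4<\infty$. Then $1/2\leq m_2\leq3/2$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq: m3}
m_3\leq\sqrt{m_2m_4}\leq2\sqrt{m_4}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm: bounded}]
Put $\rho:=\varrho_\Sigma$ and $\epsilon:=2\sigma_*\sqrt t$, so that
$$
\eta_s^2=\sigma_*^2(4t+s)/L\geq4\delta^2.
$$
The value of $\tau$ is chosen at the end. For $A\in\mathcal R$, let $H(s):=\Ep h_s(\sqrt{1-s}\,W)$, a continuous function on $[0,1]$ with $H(0)=\Ep h_0(W)$ and $H(1)=h_1(0)$.

Fix $s\in(0,1)$ and write $c:=\sqrt{1-s}$. If $Z'$ is an independent copy of $Z$, then $cZ'+\sqrt sZ$ has the law of $Z$. Conditioning on $\sqrt sZ$ therefore shows that $\dist(cW+\sqrt sZ,Z)\leq\rho$, so Lemma \ref{lem: average} applies to $V=cW$. By \eqref{eq: heat},
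$$
2H'(s)=\Ep\langle\Sigma,\nabla^2h_s(cW)\rangle-\frac1c\sum_{i=1}^n\Ep\langle\xi_i,\nabla h_s(cW)\rangle.
$$
We use Stein's leave-one-out argument, as is done for the smooth case in \cite[Theorem 4.1]{CCK23}. Let $V^{(i)}:=c(W-\xi_i)$. Since $\xi_i'$ is centered and independent of $V^{(i)}$,
\begin{align*}
\Ep\langle\xi_i,\nabla h_s(cW)\rangle
&=\Ep\big\langle\xi_i',\nabla h_s(V^{(i)}+c\xi_i')-\nabla h_s(V^{(i)})\big\rangle\\
&=c\int_0^1\Ep\big\langle\xi_i'(\xi_i')^T,\nabla^2h_s(V^{(i)}+cu\xi_i')\big\rangle\,du.
\end{align*}
As $\Sigma_W=\sum_i\Ep\xi_i'(\xi_i')^T$, it follows that
\begin{align*}
2H'(s)&=\Ep\langle\Sigma-\Sigma_W,\nabla^2h_s(cW)\rangle\\
&\quad+\sum_{i=1}^n\int_0^1\Ep\big\langle\xi_i'(\xi_i')^T,\nabla^2h_s(V^{(i)}+c\xi_i)-\nabla^2h_s(V^{(i)}+cu\xi_i')\big\rangle\,du.
\end{align*}
By the mean value theorem, the $(j,k)$ entry of the last difference is at most
$$
\sum_{l=1}^d(|\xi_{il}|+|\xi_{il}'|)\sup_{\|y\|_\infty\leq\delta}|\partial_{jkl}h_s(V^{(i)}+y)|
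$$
in absolute value. The supremum is independent of $(\xi_i,\xi_i')$. Its expectation is at most $\omega_{jkl}(0)$, because $\|V^{(i)}-cW\|_\infty\leq\delta$ and $2\delta\leq\eta_s$. Also, $\sum_i\Ep[|\xi_{ij}'\xi_{ik}'|(|\xi_{il}|+|\xi_{il}'|)]\leq2m_3$ by H\"older's inequality. Hence \eqref{eq: averaged derivatives} gives
$$
2|H'(s)|\leq D\sum_{J\in[d]^2}\omega_J(0)+2m_3\sum_{J\in[d]^3}\omega_J(0)\lesssim K\left(\frac{D}{\eta_s}+\frac{m_3}{\eta_s^2}\right).
$$

We integrate this bound, using
$$
\int_0^1\frac{ds}{\eta_s}\leq\frac{2\sqrt L}{\sigma_*},\qquad
\int_0^1\frac{ds}{\eta_s^2}=\frac{L}{\sigma_*^2}\log\Big(1+\frac1{4t}\Big)\leq\frac{2L}{\sigma_*^2}(1\vee|\log t|),
$$
and insert the result in \eqref{eq: unsmoothing} with $s=0$ and $V=W$. This yields
\begin{equation}\label{eq: closing}
\rho\leq2\tau\sqrt L+K\gamma=2(\tau+\gamma)\sqrt L+\frac{2\gamma}{\tau}\rho,
\end{equation}
where
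$$
\gamma:=C\left(\epsilon\sqrt L+\frac{D\sqrt L}{\sigma_*}+\frac{m_3L}{\sigma_*^2}(1\vee|\log t|)\right)
$$
does not depend on $\tau$. The choice $\tau=4\gamma$ gives $\rho\leq20\gamma\sqrt L$. Finally, $\epsilon L\leq2\sqrt{\Delta_1L}+2\delta L^{3/2}$, so by \eqref{eq: m3},
$$
\varrho_\Sigma\lesssim\sigma_*\Delta_0+(1\vee|\log t|)\sqrt{\Delta_1L}+\delta L^{3/2}.
$$
Since $\sigma_*\leq1$, this implies the stated bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: unbounded}]
Put
$$
\beta:=\sqrt{m_4+M(\psi)/n},\qquad\delta:=\psi/\sqrt n+2\beta,\qquad\epsilon:=4\delta\sqrt L,
$$
so that $\eta_s^2=16\delta^2+\sigma_*^2s/L$. We have $1/4\leq m_2^2\leq nm_4\leq n\beta^2$, and so Markov's inequality gives
\begin{equation}\label{eq: median}
\Pr(\|\xi_i\|_\infty>\delta)\leq\frac{M(\psi)}{n^2\delta^4}\leq\frac{4\beta^4}{\delta^4}\leq\frac12.
\end{equation}

\medskip
\textbf{Step 1}. The path and the expansion in this step are those of \cite[Section 4]{AL26}. For $s\in[0,1]$, let $\theta_1,\dots,\theta_n$ be independent, each equal to $\alpha:=1+s$ with probability $p:=(1-s)/(1+s)^2$ and to zero otherwise. Then $p\alpha^2=1-s$, $p\alpha^3=1-s^2$ and $|p'|\leq3$. Let $V_s:=\sum_i\theta_i\xi_i$, so that $V_0=W$ and $V_1=0$. We bound the largest error along the whole path,
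$$
\rho:=\sup_{0\leq s\leq1}\dist(V_s+\sqrt sZ,Z)\in[\varrho_\Sigma,1].
$$
With this $\rho$, Lemma \ref{lem: average} applies to $V=V_s$ for every $s$.

For $A\in\mathcal R$, let $H(s):=\Ep h_s(V_s)$. Fix $s\in(0,1)$ and define
$$
F_i(x):=\Ep h_s(V_s-\theta_i\xi_i+x),\qquad u_i(r):=\Ep F_i(r\xi_i),\qquad v_i(r):=\Ep\langle\xi_i'(\xi_i')^T,\nabla^2F_i(r\xi_i)\rangle.
$$
Then $u_i'(0)=v_i'(0)=0$ and $u_i''(0)=v_i(0)$. By \eqref{eq: heat} and the product rule applied to the laws of $\theta_1,\dots,\theta_n$,
$$
H'(s)=\tfrac12\Ep\langle\Sigma-\Sigma_W,\nabla^2h_s(V_s)\rangle+\sum_{i=1}^n\Big\{\tfrac12\Ep v_i(\theta_i)+p'\big(u_i(\alpha)-u_i(0)\big)+pu_i'(\alpha)\Big\}.
$$
Let $R_i:=\sup_{0\leq r\leq2}(|u_i^{(4)}(r)|+|v_i''(r)|)$. By Taylor's formula at zero, the expression in braces equals
$$
\tfrac12\big(1+(p\alpha^2)'\big)u_i''(0)+\tfrac16(p\alpha^3)'u_i'''(0)+O(R_i)=-\tfrac s3u_i'''(0)+O(R_i).
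$$

\medskip
\textbf{Step 2}. We now estimate these terms. The event $\{\|\xi_i\|_\infty\leq\delta\}$ is independent of $V_s-\theta_i\xi_i$, has probability at least $1/2$ by \eqref{eq: median}, and implies $\|\theta_i\xi_i\|_\infty\leq2\delta$. Restricting the expectation that defines $\omega_J(z)$ to this event and using $\eta_s\geq4\delta$, we get
\begin{equation}\label{eq: restore}
|\partial_JF_i(x)|\leq2\omega_J(z)\qquad\text{whenever }\|x-z\|_\infty\leq2\delta.
\end{equation}
By H\"older's inequality, \eqref{eq: averaged derivatives} and \eqref{eq: m3}, it follows that
$$
\sum_{i=1}^n|u_i'''(0)|\leq2m_3\sum_{J\in[d]^3}\omega_J(0)\lesssim K\beta/\eta_s^2.
$$
Next, let $\zeta_{ij}:=|\xi_{ij}|\vee|\xi_{ij}'|$. For $0\leq r\leq2$, both $|u_i^{(4)}(r)|$ and $|v_i''(r)|$ are at most
$$
\Ep\sum_{J\in[d]^4}\zeta_{ij_1}\cdots\zeta_{ij_4}|\partial_JF_i(r\xi_i)|.
$$
Apply \eqref{eq: restore} with $z=0$ when $\|\zeta_i\|_\infty\leq\delta$ and with $z=r\xi_i$ otherwise. Since \eqref{eq: averaged derivatives} holds for every $z$,
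$$
R_i\lesssim\sum_{J\in[d]^4}\Ep[\zeta_{ij_1}\cdots\zeta_{ij_4}]\,\omega_J(0)+K\eta_s^{-3}\,\Ep\big[\|\zeta_i\|_\infty^41\{\|\zeta_i\|_\infty>\delta\}\big].
$$
Summed over $i$, the two expectations are at most $2m_4$ and $2M(\psi)/n$, respectively. Thus $\sum_iR_i\lesssim K\beta^2/\eta_s^3$, and
$$
|H'(s)|\lesssim K\left(\frac D{\eta_s}+\frac{s\beta}{\eta_s^2}+\frac{\beta^2}{\eta_s^3}\right).
$$

\medskip
\textbf{Step 3}. We have
$$
\int_0^1\frac{ds}{\eta_s}\leq\frac{2\sqrt L}{\sigma_*},\qquad\frac s{\eta_s^2}\leq\frac L{\sigma_*^2},\qquad\int_0^1\frac{ds}{\eta_s^3}\leq\frac{L}{2\sigma_*^2\delta}\leq\frac{L}{\sigma_*^2\beta}.
$$
These inequalities bound $|H(s)-H(1)|$ uniformly in $s$ and $A$. Taking the supremum over $s$ in \eqref{eq: unsmoothing} with $V=V_s$, we arrive at \eqref{eq: closing} with
$$
\gamma:=C\big(\delta L+D\sqrt L/\sigma_*+\beta L/\sigma_*^2\big).
$$
The choice $\tau=4\gamma$ again gives $\rho\leq20\gamma\sqrt L$, and substituting the values of $\delta$ and $\beta$ proves the theorem.
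\end{proof}

\section{Proofs for Section \ref{sec: smoothing}}\label{sec: smoothing proofs}

\begin{proof}[Proof of Lemma \ref{lem: layer}]
In law, $N$ is the sum of $\eta\sqrt L\,G$ and an independent Gaussian vector. By conditioning on the latter, translating $A$ and rescaling, we reduce to the case $N=G$, $x=0$ and $\eta=L^{-1/2}<1$. We may assume that $A$ is not empty.

Let $\varphi$ be the standard normal density on $\R$, and put
$$
g(v):=\varphi(v)+\frac{\varphi(v/2)}{2d}.
$$
Let $Y$ have independent coordinates, each equal to zero with probability $d/(d+1)$ and drawn from $N(0,3)$ otherwise. The coordinates of $G+Y$ then have density $g/(1+1/d)$. The purpose of the second term of $g$ is to ensure that
\begin{equation}\label{eq: one-dim}
|\varphi^{(m)}(u)|\lesssim\eta^{-m}g(v)\qquad\text{whenever }|u-v|\leq3\eta\text{ and }0\leq m\leq3.
\end{equation}
Indeed, $|\varphi^{(m)}(u)|\lesssim(1+|u|)^m\varphi(u)$. If $|u|\leq3/\eta$, then $1+|u|\leq4/\eta$ and $\varphi(u)\leq e^{14}\varphi(v)$. If $|u|>3/\eta$, then $e^{-u^2/8}\leq1/d$ and $v^2\leq2u^2+18$, so $|\varphi^{(m)}(u)|\lesssim e^{-3u^2/8}\lesssim d^{-1}e^{-v^2/8}$.

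Now $h(y)=\prod_jf_j(y_j)$, where $f_j(w):=\int_{a_j-w}^{b_j-w}\varphi$. Define
$$
q_j:=\int_{a_j-\eta}^{b_j+\eta}g,\qquad p_j:=\int_{a_j-2\eta}^{a_j-\eta}g+\int_{b_j+\eta}^{b_j+2\eta}g.
$$
For $|w|\leq\eta$, we have $0\leq f_j(w)\leq q_j$. Averaging \eqref{eq: one-dim} over $v$ in each of the two intervals that define $p_j$, we also have
$$
|f_j^{(m)}(w)|\leq|\varphi^{(m-1)}(a_j-w)|+|\varphi^{(m-1)}(b_j-w)|\lesssim\eta^{-m}p_j,\qquad1\leq m\leq4.
$$
At most four factors of $h$ are differentiated in $\partial_Jh$, and each nonempty $I\subset[d]$ is the set of entries of at most $4^4$ tuples $J\in[d]^k$. Therefore
$$
\eta^k\sum_{J\in[d]^k}\sup_{\|y\|_\infty\leq\eta}|\partial_Jh(y)|\lesssim\sum_{\emptyset\neq I\subset[d]}\ \prod_{j\in I}p_j\prod_{j\notin I}q_j=\prod_{j=1}^d(p_j+q_j)-\prod_{j=1}^dq_j.
$$
The right-hand side equals $(1+1/d)^d\,\Pr(G+Y\in A^{2\eta}\setminus A^\eta)$, and $(1+1/d)^d\leq e$.
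\end{proof}

\begin{proof}[Proof of Lemma \ref{lem: average}]
Let $S:=V+\sqrt sZ$ and $F(u):=\Pr(S\in A^u)$. By Lemma \ref{lem: nazarov} and the assumption on $V$, we have $F(u+\tau)-F(u)\leq2\tau\sqrt L+2\rho=K\tau$ for all $u$. Hence, for every $A\in\mathcal R$ and $r\geq0$,
\begin{equation}\label{eq: lipschitz}
\begin{split}
\Pr(S\in A^{U+r}\setminus A^U)&=\frac1\tau\int_0^\tau\{F(u+r)-F(u)\}\,du\\
&=\frac1\tau\int_0^r\{F(u+\tau)-F(u)\}\,du\leq Kr.
\end{split}
\end{equation}
The same bound holds with $Z$ in place of $S$.

Apply Lemma \ref{lem: layer} with $N=\sqrt sZ+\epsilon G$ and $\eta=\eta_s$, conditionally on $(U,V)$. This gives
$$
\sum_{J\in[d]^k}\omega_J(z)\lesssim\eta_s^{-k}\,\Pr\big(S+z+\epsilon G+Y\in A^{U+2\eta_s}\setminus A^{U+\eta_s}\big).
$$
Given $(G,Y)$, we can apply \eqref{eq: lipschitz} to a translate of $A^{\eta_s}$. The last probability is thus at most $K\eta_s$, which proves \eqref{eq: averaged derivatives}.

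For \eqref{eq: unsmoothing}, note that $A\subset A^U\subset A^\tau$. By Lemma \ref{lem: nazarov}, both $\Pr(S\in A)-\Pr(Z\in A)$ and $\Pr(Z\in A^\tau)-\Pr(S\in A^\tau)$ are then at most $2\tau\sqrt L+|\Pr(S\in A^U)-\Pr(Z\in A^U)|$. Every rectangle is of the form $A^\tau$, so
$$
\dist(S,Z)\leq2\tau\sqrt L+\sup_{A\in\mathcal R}|\Pr(S\in A^U)-\Pr(Z\in A^U)|.
$$
The events $\{S\in A^U\}$ and $\{S+\epsilon G\in A^U\}$ can differ only if $S\in A^{U+R}\setminus A^{U-R}$, where $R:=\epsilon\|G\|_\infty$. By \eqref{eq: lipschitz}, applied given $G$, and by Lemma \ref{lem: nazarov}, this has probability at most $2K\,\Ep R\leq4K\epsilon\sqrt L$. The same is true for $Z$. Since $\Pr(S+\epsilon G\in A^U)=\Ep h_s^A(V)$ and $\Pr(Z+\epsilon G\in A^U)=h_1^A(0)$, we obtain \eqref{eq: unsmoothing}.
\end{proof}

\section{Auxiliary Lemma}\label{sec: auxiliary}

\begin{lemma}[Nazarov's Inequality]\label{lem: nazarov}
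Let $Z$ be a centered Gaussian vector in $\R^d$ with unit variances. Then $\Ep\|Z\|_\infty\leq2\sqrt L$, and for all $A\in\mathcal R$ and $r>0$,
$$
\Pr(Z\in A^r\setminus A)\leq r\,\Ep\|Z\|_\infty\leq2r\sqrt L.
$$
\end{lemma}

\begin{remark}
This result is known. The bound of order $r\sqrt{\log d}$ is due to Nazarov \cite{N03}; see also \cite[Lemma A.1]{CCK17}. For the form with $\Ep\|Z\|_\infty$, see \cite[Lemma 3.1]{HC26}. The proof below, included for completeness, is a variant of the convexity argument in \cite[Section 2.1]{IG26}.
\end{remark}

\begin{proof}
Jensen's inequality gives $\exp(\lambda\Ep\|Z\|_\infty)\leq2d\,e^{\lambda^2/2}\leq e^{2L+\lambda^2/2}$, and the first claim follows with $\lambda=2\sqrt L$.

Let $N:=(Z,-Z)$ and $w:=(b_1,\dots,b_d,-a_1,\dots,-a_d)$. Let $T:=\max_{j\leq2d}(N_j-w_j)$, and let $\iota$ be the first index that attains the maximum. Each $N_j$ has a density, so $\Pr(Z\in A^r\setminus A)=\Pr(0<T<r)$. Let $\Psi$ be a function with $\Psi'(x)=(x\vee0)\wedge r$; it is convex and nondecreasing. With $N'$ an independent copy of $N$, put
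$$
Q_u:=N_\iota'\sin u-N_\iota(1-\cos u).
$$
The vector $N\cos u+N'\sin u-w$ has the law of $N-w$, and its largest coordinate is at least $T+Q_u$. Hence $\Ep\Psi(T+Q_u)\leq\Ep\Psi(T)$. Since $N_\iota'$ is standard normal and independent of $N$, it follows that
$$
\Ep\big[\Psi(T+Q_u)-\Psi(T)-\Psi'(T)Q_u\big]\leq(1-\cos u)\,\Ep[\Psi'(T)N_\iota]\leq\frac{u^2}2\,r\,\Ep\|Z\|_\infty.
$$
The integrand on the left is nonnegative. After division by $u^2/2$, it tends to $(N_\iota')^2$ on the event $\{0<T<r\}$ as $u\to0$. Fatou's lemma now gives $\Pr(0<T<r)\leq r\,\Ep\|Z\|_\infty$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHT98} N. H. Anderson, P. Hall and D. M. Titterington (1998). Edgeworth expansions in very-high-dimensional problems. \emph{J. Statist. Plann. Inference} \textbf{70}, 1--18.

\bibitem{AL26} P. M. Aronow and P. Lopatto (2026). Optimal central limit theorem for bounded random variables in high dimensions. arXiv:2609.07067.

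\bibitem{B90} V. Bentkus (1990). Smooth approximations of the norm and differentiable functions with bounded support in Banach space $l_\infty^k$. \emph{Lith. Math. J.} \textbf{30}, 223--230.

\bibitem{B03} V. Bentkus (2003). On the dependence of the Berry--Esseen bound on dimension. \emph{J. Statist. Plann. Inference} \textbf{113}, 385--402.

\bibitem{Bo84} E. Bolthausen (1984). An estimate of the remainder in a combinatorial central limit theorem. \emph{Z. Wahrsch. Verw. Gebiete} \textbf{66}, 379--386.

\bibitem{CCK13} V. Chernozhukov, D. Chetverikov and K. Kato (2013). Gaussian approximations and multiplier bootstrap for maxima of sums of high-dimensional random vectors. \emph{Ann. Statist.} \textbf{41}, 2786--2819.

\bibitem{CCK17} V. Chernozhukov, D. Chetverikov and K. Kato (2017). Central limit theorems and bootstrap in high dimensions. \emph{Ann. Probab.} \textbf{45}, 2309--2352.

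\bibitem{CCKK22} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike (2022). Improved central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Statist.} \textbf{50}, 2562--2586.

\bibitem{CCKK26} V. Chernozhukov, D. Chetverikov, K. Kato and Y. Koike (2026). Sharp high-dimensional Gaussian approximations over rectangles without covariance restrictions. arXiv:2611.21474.

\bibitem{CCK23} V. Chernozhukov, D. Chetverikov and Y. Koike (2023). Nearly optimal central limit theorem and bootstrap approximations in high dimensions. \emph{Ann. Appl. Probab.} \textbf{33}, 2374--2425. arXiv:2012.09513.

\bibitem{FK21} X. Fang and Y. Koike (2021). High-dimensional central limit theorems by Stein's method. \emph{Ann. Appl. Probab.} \textbf{31}, 1660--1686.

\bibitem{G91} F. G\"otze (1991). On the rate of convergence in the multivariate CLT. \emph{Ann. Probab.} \textbf{19}, 724--739.

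\bibitem{HC26} H. He and G. Cheng (2026). The optimal rate in the high-dimensional central limit theorem for rectangles. arXiv:2612.19649.

\bibitem{IG26} \emph{Intrinsic geometry for Gaussian anti-concentration, bootstrap and approximations} (2026). Preprint, arXiv:2612.24214.

\bibitem{K14} D. M. Kane (2014). The average sensitivity of an intersection of half spaces. \emph{Res. Math. Sci.} \textbf{1}, Article 13.

\bibitem{KR20} A. K. Kuchibhotla and A. Rinaldo (2020). High-dimensional CLT for sums of non-degenerate random vectors: $n^{-1/2}$-rate. arXiv:2009.13673.

\bibitem{L22} M. E. Lopes (2022). Central limit theorem and bootstrap approximation in high dimensions: near $1/\sqrt n$ rates via implicit smoothing. \emph{Ann. Statist.} \textbf{50}, 2492--2513.

\bibitem{LM26} M. E. Lopes and R. Masini (2026). High-dimensional Gaussian and bootstrap approximation: near $1/\sqrt n$ rates with general covariance. arXiv:2611.17923.

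\bibitem{N03} F. Nazarov (2003). On the maximal perimeter of a convex set in $\R^n$ with respect to a Gaussian measure. In \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math. \textbf{1807}, 169--187. Springer.

\end{thebibliography}

\end{document}
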